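\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Hilb}{\mathbb H}
\newcommand{\V}{\mathbb V}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathcal E}
\newcommand{\FF}{\mathscr F}
\newcommand{\HH}{\mathscr H}
\newcommand{\KK}{\mathscr K}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfD}{\mathsf D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\uu}{\boldsymbol u}
\newcommand{\vv}{\boldsymbol v}
\newcommand{\ww}{\boldsymbol w}
\newcommand{\UU}{\boldsymbol U}
\newcommand{\llambda}{\boldsymbol\lambda}
\newcommand{\weakto}{\rightharpoonup}
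\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Gradient flows of spectral functionals: a short proof]{A Short Convergence Proof for\\ $L^2$-Gradient Flows of Spectral Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider functionals $\FF=\KK+\HH$ of a Schr\"odinger potential $V\in L^2$, where $\KK$ is $(-\theta)$-convex and $\HH$ is a $\mathrm C^1$ function of the first $J$ eigenvalues. Mazzoleni and Savar\'e proved that the Minimizing Movement scheme for $\FF$ converges strongly, along subsequences, to solutions of $V'\in-\partial_L^-\FF(V)$ satisfying the energy identity and a minimal selection principle.

We give a short, self-contained proof of their theorem, with the same assumptions and conclusions. Ky Fan's principle yields one inequality for all limiting subgradients of $\FF$. This inequality gives a Cauchy estimate for the scheme, the chain rule, and the form of the equation in terms of eigenfunctions. Mosco convergence, subdifferential calculus, compensated compactness and Young measures are not needed.
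\end{abstract}

\maketitle

\section{Introduction}

Gradient flows offer a dynamical approach to the optimization of eigenvalues of elliptic operators. Bucur, Buttazzo and Stefanelli \cite{BBS} constructed Minimizing Movements for shapes and capacitary measures. For Schr\"odinger potentials, whose stationary optimization is studied in \cite{BGRV}, Mazzoleni and Savar\'e \cite{MS} showed that Minimizing Movements in the $L^2$ metric exist and solve a differential inclusion. This note gives a simpler proof of their result.

\medskip
\paragraph{\bfseries Gradient flows of Schr\"odinger potentials}
The problem is
\[
 V'(t)\in-\partial_L^-\FF(V(t)),\qquad
 \FF(V)=\KK(V)+\varphi(\lambda_1(V),\dots,\lambda_J(V)).
\]
There are two difficulties: $\FF$ need not be semiconvex where eigenvalues cross, and its bounded sublevels need not be compact.

The proof in \cite{MS}, the only one we know, has four stages. Mosco convergence and norm convergence of resolvents give the weak continuity of the spectrum. The spectral term is then extended to a Lipschitz function on $L^2$, and $\partial_L^-\FF$ is decomposed by a formula for the superdifferential of a minimum and by the sum and chain rules of nonsmooth analysis. Next, compensated compactness and the identification of the weak limit of the subgradients of $\KK$ give strong convergence. Finally, the equation is obtained from the proof of \cite[Theorem~3]{RS}, a result of Rossi and Savar\'e based on Young measures in Hilbert spaces.

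\medskip
\paragraph{\bfseries A direct approach}
Let $\sigma_j=\lambda_1+\dots+\lambda_j$. If $u_1,\dots,u_j$ are the first eigenfunctions of $V$, Ky Fan's principle \cite{Fan} gives
\[
 \sigma_j(W)-\sigma_j(V)\le\ip{u_1^2+\dots+u_j^2}{W-V}.
\]
We apply this bound at both ends of a short segment and obtain an inequality for every $\xi\in\partial_L^-\FF(V)$ (Proposition~\ref{prop:key}). On bounded sublevels it implies
\[
 \FF(V)-\FF(W)\le\ip{\xi}{V-W}+\frac\theta2|V-W|^2+Cp(V-W),
\]
where the seminorm $p$ tends to zero along weakly null sequences. Gronwall's lemma then shows that every weakly convergent sequence of discrete solutions is a Cauchy sequence. Nothing has to be identified in the limit at this stage.

Proposition~\ref{prop:key} also gives the chain rule at almost every time, simultaneously for \emph{all} limiting subgradients. We can therefore take limits of discrete subgradients separately at each time, with no concern for measurability. Fatou's lemma takes the place of Young measures.

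\medskip
\paragraph{\bfseries Ideas taken from earlier work}
From \cite{MS} we keep the reduction to the concave sums $\sigma_j$, the role of the signs of the coefficients $\gamma_j$ below, and the insight that compactness should come from the squared eigenfunctions. The variational interpolant and the final energy argument belong to De Giorgi's theory of curves of maximal slope \cite{MST,Amb,AGS} (see also \cite{MR}); they were applied to limiting subdifferentials in \cite{RS}. The first step of our chain rule is a variant of \cite[Theorem~1.2.5]{AGS}, and the second uses the two-sided difference quotients of \cite[Lemme~3.3]{Bre}. Cauchy estimates by monotonicity are classical \cite{Bre}; compact perturbations of accretive operators are studied in \cite{Gut,Bot}. The use of an energy identity to obtain strong convergence of velocities appears in \cite{BCC,CS}. We prove everything we need from these sources, and quote only textbook facts such as the spectral theorem.

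\medskip
\paragraph{\bfseries Plan of the paper}
Sections~\ref{sec:setting} and~\ref{sec:main} give the setting and the statements. Section~\ref{sec:eig} treats the eigenvalues, and Section~\ref{sec:F} the subgradient inequality and the chain rule. The scheme is studied in Section~\ref{sec:MM}, which ends with the proofs of the theorems. The Appendix recalls three classical facts on eigenfunctions.

\section{Notation and assumptions}\label{sec:setting}

The assumptions are those of \cite[Section~2]{MS}; examples can be found in \cite[Section~3]{MS}. We fix a finite measure space $(\sfD,\mm)$ such that $\Hilb:=L^2(\sfD,\mm)$ is separable, with norm $|\cdot|$ and scalar product $\ip\cdot\cdot$. We write $r^\pm:=\max(\pm r,0)$.

\subsection*{2.A The bilinear form}
The Hilbert space $\V$ is embedded in $\Hilb$ densely and compactly. The symmetric bilinear form $\E$ on $\V$ satisfies $\E(u):=\E(u,u)\ge\alpha|u|^2$ for some $\alpha\ge0$, and $(\E(u)+|u|^2)^{1/2}$ is an equivalent norm on $\V$. In particular $\E$, extended by $+\infty$, is lower semicontinuous on $\Hilb$.

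\subsection*{2.B Admissible potentials}
The functional $\KK:\Hilb\to(-\infty,+\infty]$ is proper and lower semicontinuous, and $\KK_\theta:=\KK+\frac\theta2|\cdot|^2$ is convex for some $\theta\ge0$. Every $V$ in its domain $\K$ satisfies $V\ge V_{\min}$ a.e., for a fixed $V_{\min}\in\R$. The sets
\[
 \K[c]:=\{V\in\K:\ |V|\le c,\ \KK_\theta(V)\le c\}
\]
are closed, bounded and convex, and they increase to $\K$. We only consider values of $c$ for which $\K[c]\neq\emptyset$.

\subsection*{2.C Eigenvalues}
For $V\in\K$ let
\[
 \E_V(u,w):=\E(u,w)+\int_\sfD Vuw\dd\mm,\qquad
 D(\E_V):=\Big\{u\in\V:\int_\sfD V^+u^2\dd\mm<\infty\Big\}.
\]
A nonzero $u\in D(\E_V)$ is an eigenfunction of $V$ with eigenvalue $\lambda$ if $\E_V(u,w)=\lambda\ip uw$ for all $w\in D(\E_V)$. The eigenvalues, listed with multiplicity, are
\[
 \lambda_{\min}:=\alpha+V_{\min}\le\lambda_1(V)\le\lambda_2(V)\le\cdots.
\]
We fix $J\ge1$ and set $\llambda(V):=(\lambda_1(V),\dots,\lambda_J(V))$. We denote by $\UU(V)$ the set of orthonormal systems $\uu=(u_1,\dots,u_J)$ in which $u_i$ is an eigenfunction with eigenvalue $\lambda_i(V)$. For $1\le j\le J$ we put
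\[
 \sigma_j(V):=\sum_{i=1}^j\lambda_i(V),\qquad \rho_j(\uu):=\sum_{i=1}^ju_i^2 .
\]

\subsection*{2.D Compactness of eigenfunctions in $L^4$}
For all $c$ and $\bar\lambda$, the eigenfunctions $u$ of potentials in $\K[c]$, with $|u|=1$ and eigenvalue at most $\bar\lambda$, form a relatively compact subset of $L^4(\sfD,\mm)$.

\subsection*{2.E The spectral functional}
Let $\Lambda^J:=\{\llambda\in\R^J:\lambda_{\min}\le\lambda_1\le\dots\le\lambda_J\}$. The function $\varphi\in\mathrm C^1(\Lambda^J)$ satisfies $\varphi(\llambda)\ge-A(1+\lambda_J^+)$ for some $A\ge0$. We set
\[
 \HH(V):=\varphi(\llambda(V)),\qquad \FF(V):=\KK(V)+\HH(V)\qquad(V\in\K),
\]
and $\FF:=+\infty$ outside $\K$.

\subsection*{2.F An optional compatibility condition}
Assumptions 2.A--2.E hold throughout. The following condition, for all $\llambda\in\Lambda^J$, is used only in Theorem~\ref{thm:2}:
\begin{equation}\label{eq:compat}
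 \partial_J\varphi(\llambda)\ge0,\qquad
 \partial_j\varphi(\llambda)\ge\partial_{j+1}\varphi(\llambda)\quad\text{if $j<J$ and }\lambda_j=\lambda_{j+1}.
\end{equation}

\section{Main results}\label{sec:main}

\begin{definition}[Subdifferentials]
Let $V\in\K$. The Fr\'echet subdifferential $\partial_F^-\FF(V)$ consists of the $\xi\in\Hilb$ such that
\[
 \FF(W)-\FF(V)\ge\ip\xi{W-V}+o(|W-V|)\quad\text{as }W\to V,
\]
and $\partial_F^-\KK(V)$ is defined in the same way. The limiting subdifferential $\partial_L^-\FF(V)$ consists of the weak limits of sequences $\xi_n\in\partial_F^-\FF(V_n)$ with $V_n\to V$ and $\FF(V_n)\to\FF(V)$. Its element of minimal norm is denoted by $\partial_L^\circ\FF(V)$.
\end{definition}

Fix $T>0$ and $V_0\in\K$. For $\tau>0$ set $t_n:=n\tau$, $N:=\lceil T/\tau\rceil$ and
\[
 \Phi(\tau,V;W):=\FF(W)+\frac1{2\tau}|W-V|^2 .
\]
A \emph{discrete solution} is a sequence $V_\tau^0=V_0,V_\tau^1,\dots,V_\tau^N$ in which $V_\tau^n$ minimizes $\Phi(\tau,V_\tau^{n-1};\cdot)$. Let $V_\tau$ be its piecewise affine interpolant, with $V_\tau(t_n)=V_\tau^n$. Let $\bar V_\tau:=V_\tau^n$ on $(t_{n-1},t_n]$ and $\bar V_\tau(0):=V_0$.

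\begin{definition}[Generalized Minimizing Movements]
A curve $V:[0,T]\to\Hilb$ belongs to $\mathrm{GMM}(\Phi,V_0,T)$ if there are discrete solutions with steps $\tau(k)\downarrow0$ such that
\begin{equation}\label{eq:GMM}
 V_{\tau(k)}(t)\to V(t)\quad\text{strongly in $\Hilb$, for all }t\in[0,T].
\end{equation}
\end{definition}

The main theorem is \cite[Theorem~4.4]{MS}.

\begin{theorem}[Mazzoleni--Savar\'e]\label{thm:1}
Assume 2.A--2.E and let $V_0\in\K$. Then $\mathrm{GMM}(\Phi,V_0,T)\ne\emptyset$. Each $V\in\mathrm{GMM}(\Phi,V_0,T)$ lies in $H^1(0,T;\Hilb)$, satisfies $V(0)=V_0$, and has the following properties.
\begin{enumerate}
\item For a.e.\ $t$ we have $V'(t)=-\partial_L^\circ\FF(V(t))$, and $V'(t)$ is the projection of the origin on the affine hull of $-\partial_L^-\FF(V(t))$.
\item $\FF(V(t))+\int_0^t|V'|^2\dd s=\FF(V_0)$ for all $t\in[0,T]$.
\item Along any sequence as in \eqref{eq:GMM}, $V'_{\tau(k)}\to V'$ strongly in $L^2(0,T;\Hilb)$, and $\FF(\bar V_{\tau(k)}(t))\to\FF(V(t))$ for all $t\in[0,T]$.
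\end{enumerate}
\end{theorem}

The same argument gives the explicit form of the equation, \cite[Proposition~4.6 and Theorem~4.7]{MS}.

\begin{theorem}[Mazzoleni--Savar\'e]\label{thm:2}
Let a curve $V$ be differentiable at $t$, with $V'(t)\in-\partial_L^-\FF(V(t))$. Suppose that either \eqref{eq:compat} holds, or $\lambda_1(V(t))<\dots<\lambda_{J+1}(V(t))$. Then there is $\uu\in\UU(V(t))$ with
\begin{equation}\label{eq:explicit}
 V'(t)+\sum_{i=1}^J\partial_i\varphi(\llambda(V(t)))\,u_i^2\in-\partial_F^-\KK(V(t)).
\end{equation}
In the second case each $u_i$ is unique up to sign, and \eqref{eq:explicit} holds for all $\uu\in\UU(V(t))$.
\end{theorem}

\section{Regularity properties of eigenvalues and eigenfunctions}\label{sec:eig}

The letter $C$ denotes constants that may change from line to line. In statements about $\K[c]$ they may depend on $c$.

Let $V,W\in\K$ and $\uu\in\UU(V)$. By 2.D, $u_i\in\V\cap L^4\subset D(\E_W)$, and $\E_W(u_i)=\lambda_i(V)+\ip{u_i^2}{W-V}$. Ky Fan's principle, Lemma~\ref{le:app}(1), gives
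\begin{equation}\label{eq:fan}
 \sigma_j(W)-\sigma_j(V)\le\ip{\rho_j(\uu)}{W-V}\qquad(1\le j\le J).
\end{equation}
Keeping $V$ and $\uu$ fixed, we deduce
\begin{equation}\label{eq:growth}
 \lambda_J(W)\le\sigma_J(W)-(J-1)\lambda_{\min}\le C(1+|W|)\qquad\text{for all }W\in\K.
\end{equation}
Thus $\llambda$ is bounded on $\K[c]$, and by 2.D the set $\bigcup_{V\in\K[c]}\UU(V)$ is relatively compact in $(L^4)^J$. The maps $\rho_j:(L^4)^J\to\Hilb$ are continuous, so
\[
 R_c:=\{\rho_j(\uu):\ 1\le j\le J,\ \uu\in\UU(V),\ V\in\K[c]\}
\]
is relatively compact in $\Hilb$. We define the seminorm
\[
 p_c(Z):=\sup_{\rho\in R_c}|\ip\rho Z|.
\]
Weak convergence is uniform on compact sets of test vectors, hence
\begin{equation}\label{eq:p}
 p_c(Z)\le C|Z|,\qquad Z_n\weakto0\ \Longrightarrow\ p_c(Z_n)\to0 .
\end{equation}

\begin{lemma}[Continuity of eigenvalues and eigenfunctions]\label{le:eig}\
\begin{enumerate}
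\item If $V,W\in\K[c]$, then $|\sigma_j(W)-\sigma_j(V)|$, $|\lambda_j(W)-\lambda_j(V)|$ \textup(for $j\le J$\textup) and $|\HH(W)-\HH(V)|$ are at most $Cp_c(W-V)$. In particular these functions are Lipschitz and sequentially weakly continuous on $\K[c]$, and $\FF$ is lower semicontinuous there.
\item If $V_n\to V$ in $\K[c]$ and $\uu^n\in\UU(V_n)$, then a subsequence of $(\uu^n)$ converges in $(L^4)^J$ to an element of $\UU(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\sigma_j$, use \eqref{eq:fan} and exchange $V$ and $W$. The other bounds follow because $\lambda_j=\sigma_j-\sigma_{j-1}$, with $\sigma_0:=0$, and $\varphi$ is Lipschitz on bounded subsets of the closed convex set $\Lambda^J$.

(2) A subsequence converges in $(L^4)^J$, hence in $\Hilb^J$, to an orthonormal system $\uu$. Along it,
\[
 \E(u_i^n)=\lambda_i(V_n)-\ip{V_n}{(u_i^n)^2}\to\lambda_i(V)-\ip V{u_i^2}.
\]
By lower semicontinuity of $\E$, we get $u_i\in\V\cap L^4$ and $\E_V(u_i)\le\lambda_i(V)$. Lemma~\ref{le:app}(2) gives $\uu\in\UU(V)$.
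\end{proof}

With the convention $\partial_{J+1}\varphi:=0$, set
\[
 \gamma_j(V):=\partial_j\varphi(\llambda(V))-\partial_{j+1}\varphi(\llambda(V)).
\]
These functions are bounded and continuous on $\K[c]$. Since $\llambda$ is Lipschitz there, Taylor's formula and a summation by parts give
\begin{equation}\label{eq:taylor}
 \HH(W)-\HH(V)=\sum_{j=1}^J\gamma_j(V)\big(\sigma_j(W)-\sigma_j(V)\big)+o(|W-V|)
\end{equation}
as $W\to V$ in $\K[c]$.

\section{Subdifferentiability properties of \texorpdfstring{$\FF$}{F}}\label{sec:F}

\begin{lemma}[Coercivity]\label{le:coer}
We have $\FF(V)\ge-\frac\theta2|V|^2-C(1+|V|)$ on $\Hilb$. Every bounded set on which $\FF$ is bounded above lies in some $\K[c]$. If $\theta\tau<1$, then $\Phi(\tau,V;\cdot)$ has a minimizer for every $V\in\Hilb$.
\end{lemma}

\begin{proof}
On $\K$ we have $\FF+\frac\theta2|\cdot|^2=\HH+\KK_\theta$. Both terms on the right are at least $-C(1+|\cdot|)$: the first by 2.E and \eqref{eq:growth}, the second because it has a continuous affine minorant. The first two claims follow.

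If $\theta\tau<1$, a minimizing sequence for $\Phi(\tau,V;\cdot)$ is therefore bounded and lies in some $\K[c]$. A subsequence converges weakly in $\K[c]$. Its limit is a minimizer, by Lemma~\ref{le:eig}(1) and because $\KK+\frac1{2\tau}|\cdot-V|^2$ is convex and lower semicontinuous.
\end{proof}

We come to the central estimate. For $V\in\K$ and $\uu,\vv\in\UU(V)$ put
\[
 a_V(\uu,\vv):=\sum_{j=1}^J\big(\gamma_j^+(V)\rho_j(\uu)-\gamma_j^-(V)\rho_j(\vv)\big)\in\Hilb .
\]

\begin{proposition}[Subgradient inequality]\label{prop:key}
Let $\xi\in\partial_L^-\FF(V)$. There is $\uu\in\UU(V)$ with the following property: for each $W\in\K$ there is $\vv\in\UU(V)$ such that
\begin{equation}\label{eq:key}
 \ip{\xi-a_V(\uu,\vv)}{W-V}\le\KK(W)-\KK(V)+\frac\theta2|W-V|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $\xi\in\partial_F^-\FF(V)$. We show that any $\uu\in\UU(V)$ works. The points $W_s:=V+s(W-V)$, $0\le s\le1$, lie in a common $\K[c]$. Choose $\vv^s\in\UU(W_s)$. Applying \eqref{eq:fan} at $W_s$ and at $V$ gives
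\[
 s\ip{\rho_j(\vv^s)}{W-V}\le\sigma_j(W_s)-\sigma_j(V)\le s\ip{\rho_j(\uu)}{W-V}.
\]
Hence, by \eqref{eq:taylor} and by the convexity of $\KK_\theta$ respectively,
\begin{align*}
 \HH(W_s)-\HH(V)&\le s\ip{a_V(\uu,\vv)}{W-V}+o(s),\\
 \KK(W_s)-\KK(V)&\le s\Big(\KK(W)-\KK(V)+\frac\theta2|W-V|^2\Big),
\end{align*}
along a sequence $s\downarrow0$ for which $\vv^s\to\vv\in\UU(V)$ in $(L^4)^J$. Such a sequence exists by Lemma~\ref{le:eig}(2). The sum of the left-hand sides is at least $s\ip\xi{W-V}+o(s)$. Dividing by $s$ and letting $s\downarrow0$ gives \eqref{eq:key}.

In general, take $\xi_n\in\partial_F^-\FF(V_n)$ with $\xi_n\weakto\xi$, $V_n\to V$ and $\FF(V_n)\to\FF(V)$. By Lemma~\ref{le:coer}, all $V_n$ and $V$ lie in a common $\K[c]$. Choose $\uu^n\in\UU(V_n)$ and pass to a subsequence with $\uu^n\to\uu\in\UU(V)$. Given $W$, the first part provides $\vv^n\in\UU(V_n)$ such that \eqref{eq:key} holds for $V_n,\xi_n,\uu^n,\vv^n$. Along a further subsequence $\vv^n\to\vv\in\UU(V)$, so $a_{V_n}(\uu^n,\vv^n)\to a_V(\uu,\vv)$ in $\Hilb$. Since $\KK(V)\le\liminf\KK(V_n)$, the inequality passes to the limit.
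\end{proof}

\begin{corollary}\label{cor:key}
If $V,W\in\K[c]$ and $\xi\in\partial_L^-\FF(V)$, then
\begin{align}
 \FF(V)-\FF(W)&\le\ip\xi{V-W}+\frac\theta2|V-W|^2+Cp_c(V-W),\label{eq:almost}\\
 \FF(V)-\FF(W)&\le(|\xi|+C)\,|V-W|.\label{eq:slope}
\end{align}
Moreover, if $V_n\to V$ in $\K[c]$, $\xi_n\in\partial_F^-\FF(V_n)$ and $\xi_n\weakto\zeta$, then $\zeta\in\partial_L^-\FF(V)$.
\end{corollary}

\begin{proof}
We have $|\ip{a_V(\uu,\vv)}Z|\le Cp_c(Z)$, so \eqref{eq:key} and Lemma~\ref{le:eig}(1) give \eqref{eq:almost}. Then \eqref{eq:slope} follows from \eqref{eq:p} and $|V-W|\le2c$. In the last claim $(\xi_n)$ is bounded, so \eqref{eq:slope} gives $\limsup\FF(V_n)\le\FF(V)$. By lower semicontinuity, $\FF(V_n)\to\FF(V)$.
\end{proof}

\begin{proposition}[Chain rule]\label{prop:chain}
Let $V\in H^1(0,T;\Hilb)$ take values in $\K[c]$, and let $g\in L^2(0,T)$. Suppose that for a.e.\ $t$ the set $\partial_L^-\FF(V(t))$ has an element of norm at most $g(t)$. Then $f:=\FF\circ V$ is absolutely continuous on $[0,T]$, and for a.e.\ $t$
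\begin{equation}\label{eq:chain}
 f'(t)=\ip\xi{V'(t)}\qquad\text{for every }\xi\in\partial_L^-\FF(V(t)).
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: absolute continuity.}
The function $f$ is finite and lower semicontinuous. Set $G:=g+C$. By \eqref{eq:slope}, almost every $t$ satisfies
\begin{equation}\label{eq:good}
 f(t)-f(s)\le G(t)|V(t)-V(s)|\qquad\text{for all }s\in[0,T].
\end{equation}
Split $[a,b]\subset[0,T]$ into consecutive intervals $I_1,\dots,I_m$ of length $h$. Choose $s_i\in I_i$ satisfying \eqref{eq:good} and $hG(s_i)^2\le\int_{I_i}G^2$, and put $s_0:=a$. Since $0\le s_i-s_{i-1}\le2h$,
\[
 f(s_i)-f(s_{i-1})\le hG(s_i)^2+\frac{|V(s_i)-V(s_{i-1})|^2}{4h}
 \le\int_{I_i}G^2+\int_{s_{i-1}}^{s_i}|V'|^2 .
\]
Sum over $i$ and let $m\to\infty$. Then $s_m\to b$, so $f(b)-f(a)\le\int_a^b(G^2+|V'|^2)$. Reversing time gives the same bound for $f(a)-f(b)$. Thus $f$ is absolutely continuous.

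\textbf{Step 2: the derivative.}
The functions $\sigma_j\circ V$ are absolutely continuous by Lemma~\ref{le:eig}(1). Fix $t\in(0,T)$ at which they, $V$ and $f$ are all differentiable. For every $\ww\in\UU(V(t))$, \eqref{eq:fan} says that $s\mapsto\sigma_j(V(s))-\ip{\rho_j(\ww)}{V(s)}$ is maximal at $s=t$. Therefore $\ip{\rho_j(\ww)}{V'(t)}=(\sigma_j\circ V)'(t)$. As $R_c$ is bounded, it follows that
\[
 \ip{\rho_j(\ww)}{V(s)-V(t)}=\sigma_j(V(s))-\sigma_j(V(t))+o(|s-t|)
\]
uniformly in $\ww$. By \eqref{eq:taylor}, uniformly in $\uu,\vv\in\UU(V(t))$,
\[
 \ip{a_{V(t)}(\uu,\vv)}{V(s)-V(t)}=\HH(V(s))-\HH(V(t))+o(|s-t|).
\]
For any $\xi\in\partial_L^-\FF(V(t))$, inequality \eqref{eq:key} with $W=V(s)$ now becomes
\[
 \ip\xi{V(s)-V(t)}\le f(s)-f(t)+o(|s-t|).
\]
Dividing by $s-t$ and letting $s\to t$ from each side gives \eqref{eq:chain}.
\end{proof}

\section{Convergence of the scheme and proof of the theorems}\label{sec:MM}

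\subsection{Stability estimates}
Discrete solutions exist for $\theta\tau<1$ by Lemma~\ref{le:coer}. Expanding the square in $\Phi$ shows that
\begin{equation}\label{eq:euler}
 W\text{ minimizes }\Phi(s,V;\cdot)\quad\Longrightarrow\quad\frac{V-W}s\in\partial_F^-\FF(W).
\end{equation}
In particular $-V_\tau'(t)\in\partial_F^-\FF(\bar V_\tau(t))$ for a.e.\ $t$. The next two lemmas are standard (cf.\ \cite[Chapter~3]{AGS}).

\begin{lemma}[A priori bounds]\label{le:apriori}
There are $\tau_*,c,C>0$, with $\theta\tau_*<1$, such that every discrete solution with $\tau\le\tau_*$ has the following properties. If $1\le n\le N$, $0<s\le\tau$ and $W$ minimizes $\Phi(s,V_\tau^{n-1};\cdot)$, then $W\in\K[c]$ and $|W-V_\tau^{n-1}|\le C\sqrt\tau$. Moreover $V_\tau$ and $\bar V_\tau$ take values in $\K[c]$, and
\[
 |V_\tau-\bar V_\tau|\le C\sqrt\tau,\qquad\int_0^T|V_\tau'|^2\dd t\le C .
\]
\end{lemma}

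\begin{proof}
By Lemma~\ref{le:coer} there is $B>0$ with $\FF(V_0)-\FF(Z)\le B(1+|Z|)^2$ for all $Z$. Comparing each minimizer with the preceding point and summing, we find
\begin{equation}\label{eq:basic}
 \sum_{i=1}^{n-1}\frac{|V_\tau^i-V_\tau^{i-1}|^2}{2\tau}+\frac{|W-V_\tau^{n-1}|^2}{2s}
 \le\FF(V_0)-\FF(W)\le B(1+|W|)^2 .
\end{equation}
Let $\delta:=1/(8B)$ and take $\tau_*\le\delta$ with $\theta\tau_*<1$. If $m<n$ and $t_n-t_m\le\delta$, then \eqref{eq:basic} and the Cauchy--Schwarz inequality give $|W-V_\tau^m|\le\frac12(1+|W|)$. Hence $1+|W|\le2(1+|V_\tau^m|)$. This applies in particular to $W=V_\tau^n$. The $N$ steps split into at most $2T/\delta+3$ blocks of at most $\lfloor\delta/\tau\rfloor$ steps, so iteration gives $|W|\le C$.

Since $\FF(W)\le\FF(V_0)$, all these points $W$, together with $V_0$, lie in a fixed $\K[c]$. The remaining claims follow from \eqref{eq:basic} and the convexity of $\K[c]$.
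\end{proof}

From now on $\tau\le\tau_*$ and $c$ is fixed. For $t\in(t_{n-1},t_n]$ choose any minimizer $\widetilde V_\tau(t)$ of $\Phi(t-t_{n-1},V_\tau^{n-1};\cdot)$. This is De Giorgi's interpolant; the choice need not be measurable. By Lemma~\ref{le:apriori} it takes values in $\K[c]$ and $|\widetilde V_\tau-V_\tau|\le C\sqrt\tau$. By \eqref{eq:euler},
\[
 \xi_\tau(t):=\frac{V_\tau^{n-1}-\widetilde V_\tau(t)}{t-t_{n-1}}\in\partial_F^-\FF(\widetilde V_\tau(t)).
\]

\begin{lemma}[De Giorgi's inequality]\label{le:DG}
The function $|\xi_\tau|$ is Lebesgue measurable, and
\begin{equation}\label{eq:DG}
 \FF(\bar V_\tau(t))+\frac12\int_0^t|V_\tau'|^2\dd s+\frac12\int_0^t|\xi_\tau|^2\dd s\le\FF(V_0)\qquad(0\le t\le T).
\end{equation}
\end{lemma}

\begin{proof}
On $(t_{n-1},t_n]$ the function $e(r):=\min\Phi(r-t_{n-1},V_\tau^{n-1};\cdot)$ is nonincreasing and at most $\FF(V_\tau^{n-1})$. We have $e(r)\le\Phi(r-t_{n-1},V_\tau^{n-1};\widetilde V_\tau(t))$, with equality at $r=t$. Hence $e'(t)=-\frac12|\xi_\tau(t)|^2$ at every interior point where $e$ is differentiable. By Lebesgue's theorem on monotone functions, $|\xi_\tau|$ is measurable and
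\[
 \frac12\int_{t_{n-1}}^{t_n}|\xi_\tau|^2\le\FF(V_\tau^{n-1})-e(t_n)
 =\FF(V_\tau^{n-1})-\FF(V_\tau^n)-\frac12\int_{t_{n-1}}^{t_n}|V_\tau'|^2 .
\]
Sum these inequalities up to the step containing $t$.
\end{proof}

\subsection{Strong convergence}
Along a sequence of steps $\tau(k)$ we write $V_k,\bar V_k,\widetilde V_k,\xi_k$ for the corresponding functions.

\begin{proposition}\label{prop:cauchy}
For any discrete solutions with $\tau(k)\downarrow0$, a subsequence of $(V_k)$ converges in $\mathrm C([0,T];\Hilb)$.
\end{proposition}

\begin{proof}
Set $Z:=V_k-V_l$, $\bar Z:=\bar V_k-\bar V_l$ and $\varepsilon:=\sqrt{\tau(k)}+\sqrt{\tau(l)}$. Apply \eqref{eq:almost} to $(V,W,\xi)=(\bar V_k,\bar V_l,-V_k')$ and to $(\bar V_l,\bar V_k,-V_l')$. Adding the results gives
\[
 \ip{Z'}{\bar Z}\le\theta|\bar Z|^2+Cp_c(\bar Z)\qquad\text{a.e.\ in }(0,T).
\]
Since $|Z|,|\bar Z|\le2c$ and $|Z-\bar Z|\le C\varepsilon$, we obtain
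\[
 \frac12\frac{\mathrm d}{\mathrm dt}|Z|^2\le\theta|Z|^2+Cp_c(Z)+C\varepsilon(1+|Z'|).
\]
Now $Z(0)=0$ and $\int_0^T|Z'|\le C$, so Gronwall's lemma yields
\begin{equation}\label{eq:cauchy}
 \sup_{[0,T]}|V_k-V_l|^2\le C\int_0^Tp_c(V_k-V_l)\dd t+C\varepsilon .
\end{equation}
By Lemma~\ref{le:apriori}, a subsequence converges weakly in $H^1(0,T;\Hilb)$ to some $V$. Along it $V_k(t)\weakto V(t)$ for every $t$. By \eqref{eq:p} and dominated convergence, $\int_0^Tp_c(V_k-V)\dd t\to0$. Thus \eqref{eq:cauchy} shows that this subsequence is Cauchy.
\end{proof}

\subsection{Proof of the results of Section~\ref{sec:main}}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:1}]
Proposition~\ref{prop:cauchy} shows that $\mathrm{GMM}(\Phi,V_0,T)\ne\emptyset$. Let $V$ be any of its elements, and let $(V_k)$ be any sequence as in \eqref{eq:GMM}. Clearly $V(0)=V_0$. By Lemma~\ref{le:apriori}, $V$ takes values in $\K[c]$, $V\in H^1(0,T;\Hilb)$, and $V_k'\weakto V'$ in $L^2(0,T;\Hilb)$. Both $\bar V_k(t)$ and $\widetilde V_k(t)$ converge to $V(t)$ for every $t\in(0,T]$.

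Set $f:=\FF\circ V$ and $g:=\liminf_k|\xi_k|$. By lower semicontinuity and Fatou's lemma, the three terms on the left of \eqref{eq:DG} have lower limits at least
\begin{equation}\label{eq:three}
 f(t),\qquad\frac12\int_0^t|V'|^2\dd s,\qquad\frac12\int_0^tg^2\dd s,
\end{equation}
respectively. So these three numbers have sum at most $f(0)$. In particular $g\in L^2(0,T)$.

Fix $t$ with $g(t)<\infty$. A subsequence of $(\xi_k(t))$, depending on $t$, converges weakly to some $\xi(t)$ with $|\xi(t)|\le g(t)$. Corollary~\ref{cor:key} gives $\xi(t)\in\partial_L^-\FF(V(t))$. Proposition~\ref{prop:chain} therefore applies, and the bound on the sum in \eqref{eq:three} at $t=T$ reads
\[
 \int_0^T\big(2f'+|V'|^2+g^2\big)\dd t\le0 .
\]
By \eqref{eq:chain}, the integrand equals $|V'+\xi|^2+(g^2-|\xi|^2)$ a.e., a sum of two nonnegative terms. Hence, for a.e.\ $t$,
\[
 -V'(t)=\xi(t)\in\partial_L^-\FF(V(t)),\qquad g(t)=|V'(t)|,\qquad f'(t)=-|V'(t)|^2 .
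\]
Integrating the last identity proves (2).

For a.e.\ $t$, \eqref{eq:chain} now gives $\ip\eta{V'(t)}=|V'(t)|^2$ for all $\eta\in-\partial_L^-\FF(V(t))$, and so for all $\eta$ in the affine hull of this set. For such $\eta$,
\[
 |\eta|^2=|V'(t)|^2+|\eta-V'(t)|^2 .
\]
Since $V'(t)\in-\partial_L^-\FF(V(t))$, it is the unique element of minimal norm both of this set and of its affine hull. This proves (1).

Finally, by (2) and $g=|V'|$, the numbers in \eqref{eq:three} have sum exactly $\FF(V_0)$ for every $t$. In view of \eqref{eq:DG}, each of the three discrete terms must converge to its lower bound. Thus $\FF(\bar V_k(t))\to\FF(V(t))$ and $\|V_k'\|_{L^2(0,T;\Hilb)}\to\|V'\|_{L^2(0,T;\Hilb)}$. Together with $V_k'\weakto V'$, this proves (3).
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:2}]
Write $V$ for $V(t)$, and let $\uu$ be given by Proposition~\ref{prop:key} for $\xi=-V'(t)$. Under either assumption, $\gamma_j(V)<0$ implies $\lambda_j(V)<\lambda_{j+1}(V)$. For these $j$, Lemma~\ref{le:app}(3) gives $\rho_j(\vv)=\rho_j(\uu)$ for all $\vv\in\UU(V)$. Hence
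\[
 a_V(\uu,\vv)=\sum_{j=1}^J\gamma_j(V)\rho_j(\uu)=\sum_{i=1}^J\partial_i\varphi(\llambda(V))\,u_i^2
\]
does not depend on $\vv$. Now \eqref{eq:key}, valid for all $W\in\K$, implies \eqref{eq:explicit}. In the second case the first $J$ eigenvalues are simple, which gives the last claim.
\end{proof}

\appendix
\section{Classical facts on eigenfunctions}

\begin{lemma}\label{le:app}
Let $V\in\K$ and $1\le j\le J$.
\begin{enumerate}
\item If $w_1,\dots,w_j\in D(\E_V)$ are orthonormal, then $\sigma_j(V)\le\sum_{h=1}^j\E_V(w_h)$.
\item If $u_1,\dots,u_J\in D(\E_V)$ are orthonormal and $\E_V(u_h)\le\lambda_h(V)$ for all $h$, then $\uu\in\UU(V)$.
\item If $\lambda_j(V)<\lambda_{j+1}(V)$, then $\rho_j$ is constant on $\UU(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\lambda_i=\lambda_i(V)$. By the spectral theorem, the closure of $D(\E_V)$ in $\Hilb$ has an orthonormal basis $(e_i)$ of corresponding eigenfunctions, and $\E_V(w)=\sum_i\lambda_i\ip w{e_i}^2$ for $w\in D(\E_V)$.

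(1) The numbers $m_i:=\sum_h\ip{w_h}{e_i}^2$ lie in $[0,1]$ and have sum $j$. Hence
\[
 \sum_{h=1}^j\E_V(w_h)-\sigma_j(V)=\sum_{i\le j}(\lambda_j-\lambda_i)(1-m_i)+\sum_{i>j}(\lambda_i-\lambda_j)m_i\ge0 .
\]

(2) By induction on $h$, we may choose the basis with $e_i=u_i$ for $i<h$. Then $0\ge\E_V(u_h)-\lambda_h=\sum_{i\ge h}(\lambda_i-\lambda_h)\ip{u_h}{e_i}^2$, so $u_h$ lies in the eigenspace of $\lambda_h$.

(3) For every $\uu\in\UU(V)$, the system $(u_1,\dots,u_j)$ is an orthonormal basis of the span of $e_1,\dots,e_j$. Two such bases differ by an orthogonal matrix, which preserves the pointwise sum of squares.
\end{proof}

\end{document}
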